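# Criterion of two-dimensionality for a Fermi gas throughout the Fermi-to-Bose crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether strong many-body interactions destroy the two-dimensional (2D) kinematics of a tightly confined Fermi gas has been disputed. We derive non-perturbative bounds for the zero-range gas with all axial oscillator levels retained. In the ground state, the fraction of atoms outside the lowest level vanishes if and only if the dimer binding energy is negligible compared with $\hbar\omega_z$ and the Fermi energy $\varepsilon_F$ does not exceed $\hbar\omega_z$. The 2D interaction parameter does not enter. In the strongly interacting regime this fraction is of order $\varepsilon_F/\hbar\omega_z$, with explicit bounds on both sides. We also obtain a criterion that extends to the Bose regime, closed-form bounds on the pressure, and a bound for spin-imbalanced gases in terms of Tan's contact.

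## 1. Introduction

### 1.1 The problem of two-dimensionality

An ideal Fermi gas in the potential $m\omega_z^2z^2/2$ is kinematically 2D at zero temperature as long as $\varepsilon_F<\hbar\omega_z$. Here $\varepsilon_F=2\pi\hbar^2n/m$, and $n$ is the planar density per spin state. Attraction introduces a third energy, the binding energy $E_b>0$ of the confined dimer. The gas is strongly interacting when $E_b\sim\varepsilon_F$.

From expansion measurements, Dyke *et al.* [1] concluded that 2D kinematics also requires $E_b$ to be much smaller than the Fermi energy. This would exclude the middle of the crossover. In their review, Turlapov and Kagan [2] showed that superfluid expansion might explain the same data. They left open whether strong many-body interactions break two-dimensionality.

### 1.2 Two-body and many-body results

The confined two-body problem is solved exactly [3,4], including the populations of the axial levels [5]. At finite density, the confined gas has been treated by mean-field theory [6], with Gaussian pair fluctuations [7,8], and through effective models of dimers [9]. These treatments have no error bounds at $E_b\sim\varepsilon_F$.

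The closest rigorous work is that of Goto [10]. For the unconfined zero-range gas, it proves that $N$ pairs have energy at least $N$ times the two-body energy. Answering the question above requires more: one has to show that axial excitation costs energy beyond this minimum, and to include the Pauli principle in that cost.

### 1.3 Results and scope

Let $p_\nu$ be the fraction of atoms in axial level $\nu$, and let $f=1-p_0$. Let $E$ be the energy of $N$ pairs, without the zero-point energy, and define

$$\delta=E/N+E_b,\qquad \tilde\mu=\mu+E_b/2 .$$

**Criterion for atoms.** In the ground state of the uniform balanced gas, at every density and every scattering length $a_{3D}$,

$$\frac{G/8}{\varepsilon_F+E_b+\hbar\omega_z\left[1+(1+4\varepsilon_F/G)^2\right]}\;\le\; f\;\le\;\frac{\varepsilon_F+2E_b}{\hbar\omega_z},\tag{1}$$

where $G=\max\{E_b,\ (\varepsilon_F-\hbar\omega_z)_+^2/2\varepsilon_F\}$ and $y_+=\max(y,0)$. Along any sequence of parameters,

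$$f\to0\quad\Longleftrightarrow\quad \frac{E_b}{\hbar\omega_z}\to0\ \text{ and }\ \limsup\frac{\varepsilon_F}{\hbar\omega_z}\le1 .\tag{2}$$

**Criterion for pairs.** On the Bose side the atoms move in three dimensions inside each dimer. The populations should then be compared with those of an isolated confined dimer, $p^d_\nu$. For every state,

$$\sum_{\nu\ge1}\Big(\sqrt{p_\nu}-\sqrt{p_\nu^d}\Big)^2\le\frac{2\delta}{\hbar\omega_z}.\tag{3}$$

In the ground state of the uniform balanced gas,

$$0\le\delta\le\xi\,\varepsilon_F,\qquad \xi=\min\Big\{1,\ \frac83\sqrt{\frac{2\hbar\omega_z}{\pi E_b}}\Big\}.\tag{4}$$

Section 2 defines the model. Section 3 derives the energy bounds, and section 4 applies them to the pressure. Statements (1)–(3) are proved in section 5. Spin-imbalanced gases are treated in section 6.

## 2. Model and two-body problem

### 2.1 The confined zero-range gas

We set $\hbar=m=\omega_z=1$, so that $l_z=\sqrt{\hbar/2m\omega_z}=1/\sqrt2$. The plane is a periodic square of side $L$. The one-atom Hamiltonian is $h=\epsilon+h_z$, where $\epsilon=k^2/2$ and $h_z\varphi_\nu=\nu\varphi_\nu$. The symbol $\int d\epsilon$ stands for $(2\pi/L^2)\sum_{\mathbf k}$.

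Let $c_\sigma(u)$ annihilate an atom in the orbital $u$, which need not be normalized. Then $\|c_\sigma(u)\|=\|u\|$. With $n_\sigma(u)=c_\sigma^\dagger(u)c_\sigma(u)$, and a hat denoting second quantization,

$$H=\hat h_\uparrow+\hat h_\downarrow-g\int d^3r\;n_\uparrow(u_{\mathbf r})\,n_\downarrow(u_{\mathbf r}),\qquad u_{\mathbf r}=e^{-\eta h}\delta_{\mathbf r}.\tag{5}$$

The regulator $\eta>0$ makes the interaction bounded. The coupling $g>0$ is fixed by requiring the two-body ground-state energy to be $-E_b$. In the zero-range limit $E_b$ is a known function of $a_{3D}$ [4], equal to $0.244\,\hbar\omega_z$ at resonance.

We take $L\to\infty$ and then $\eta\to0$. Errors that vanish in this limit are omitted, and the bounds hold for every limit point. A ground state is a state of least energy at given mean atom numbers. For a general state, $N=(N_\uparrow+N_\downarrow)/2$ and $p_\nu$ is averaged over spin.

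### 2.2 Pair wavefunctions and the dimer

A pair wavefunction with zero total planar momentum is a family of kernels $X_{\mathbf k}(z,z')$. It may be regarded as a one-atom operator $X$ that commutes with planar translations. For Hermitian $X$, its norm and energy are

$$\|X\|^2=\frac{2\pi}{L^2}\operatorname{Tr}X^2,\qquad 
\mathcal E[X]=\frac{2\pi}{L^2}\Big[2\operatorname{Tr}(hX^2)-g\int d^3r\,\langle u_{\mathbf r},Xu_{\mathbf r}\rangle^2\Big].\tag{6}$$

Expand in centre-of-mass and relative oscillator states:

$$X_{\mathbf k}(z,z')=\sum_{J,j}X_{Jj}(\mathbf k)\,\varphi_J\Big(\frac{z+z'}{\sqrt2}\Big)\varphi_j\Big(\frac{z-z'}{\sqrt2}\Big).$$

The scalar product is $\sum_{J,j}\int d\epsilon$. We have $\varphi_{2i}(0)=(-1)^i\pi^{-1/4}\sqrt{c_i}$, with $c_i=4^{-i}\binom{2i}{i}$. Therefore $\mathcal E=\sum_J\mathcal E_J$, where

$$\mathcal E_J=\langle X_J,(2\epsilon+J+j)X_J\rangle-\lambda e^{-2\eta J}|\langle v,X_J\rangle|^2 .\tag{7}$$

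Here $\lambda=g/(2\pi)^{3/2}$, $v_{2i}=(-1)^i\sqrt{c_i}\,e^{-2\eta(\epsilon+i)}$, and $v_j=0$ for odd $j$.

Two facts about rank-one interactions will be used. If $K>0$ and $\lambda\langle v,K^{-1}v\rangle\le1$, the Cauchy–Schwarz inequality gives $K\ge\lambda|v\rangle\langle v|$. If $\lambda\langle v,K^{-1}v\rangle=1$, then

$$\langle X,KX\rangle-\lambda|\langle v,X\rangle|^2=\langle R,KR\rangle,\qquad R=X-\lambda\langle v,X\rangle K^{-1}v .\tag{8}$$

The dimer has $J=0$ and is given by

$$\Phi=\beta K_d^{-1}v,\qquad K_d=2\epsilon+j+E_b,\qquad \lambda^{-1}=\langle v,K_d^{-1}v\rangle,\tag{9}$$

where $\beta$ is a normalization constant. Put $x=E_b/2$ and

$$S(y)=\sum_{i\ge0}\frac{c_i}{i+y}=\int_0^\infty\frac{e^{-y\tau}\,d\tau}{\sqrt{1-e^{-\tau}}}.$$

The substitution $\tau\to\tau/y$ shows that $\sqrt y\,S(y)$ decreases monotonically to $\sqrt\pi$. Also, $\sum_{i\ge1}c_i/i=2\ln2$.

From (9), $\|\Phi\|^2=\beta^2S(x)/4$, and the dimer populations are

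$$p_\nu^d=\frac1{S(x)}\sum_{i\ge0}\frac{c_i}{i+x}\,4^{-i}\binom{2i}{\nu}.$$

Since $S(x)\ge1/x$, the excited fraction of a dimer satisfies

$$f_d=1-p_0^d\le x\sum_{i\ge1}\frac{c_i}{i}=E_b\ln2 .\tag{10}$$

## 3. Bounds on the many-body energy

### 3.1 Reduction to a single pair

Let $\gamma=(\gamma_\uparrow+\gamma_\downarrow)/2$ be the one-body density matrix of any state, and let $X=\sqrt\gamma$. For every orbital $u$,

$$\langle n_\uparrow(u)n_\downarrow(u)\rangle\le\langle u,Xu\rangle^2 .\tag{11}$$

The use of a square root follows the spirit of the Hoffmann-Ostenhof inequality [11] and the Müller functional [12]. The proof is a Birman–Schwinger argument.

For $\kappa>0$, put $X_\kappa=X+\kappa$ and

$$Y=\int_0^\infty e^{-\tau X_\kappa}|u\rangle\langle u|e^{-\tau X_\kappa}\,d\tau\ge0 .$$

Then $X_\kappa Y+YX_\kappa=|u\rangle\langle u|$. With $u_\tau=e^{-\tau Y/2}u$, we have for either spin

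$$c(u)e^{-\tau\hat Y}c^\dagger(u)=e^{-\tau\hat Y/2}c(u_\tau)c^\dagger(u_\tau)e^{-\tau\hat Y/2}\le\langle u,e^{-\tau Y}u\rangle .$$

An estimate of this type also underlies [10]. For $b=c_\downarrow(u)c_\uparrow(u)$ it gives

$$b\,(\hat Y_\uparrow+\hat Y_\downarrow+\kappa)^{-1}b^\dagger\le\int_0^\infty\langle u,e^{-\tau Y}u\rangle^2d\tau .$$

By the equation for $Y$, the integrand equals $-\frac{d}{d\tau}\langle u,e^{-\tau Y}X_\kappa e^{-\tau Y}u\rangle$. The integral is therefore at most $\langle u,X_\kappa u\rangle$. An operator and its adjoint have the same norm, so

$$b^\dagger b\le\langle u,X_\kappa u\rangle\,(\hat Y_\uparrow+\hat Y_\downarrow+\kappa).$$

Finally,

$$\langle\hat Y_\uparrow+\hat Y_\downarrow\rangle=2\operatorname{Tr}(YX^2)\le2\operatorname{Tr}(YX_\kappa^2)=\langle u,X_\kappa u\rangle .$$

Letting $\kappa\to0$ proves (11).

Now average the state over planar translations and the reflection $z\to-z$. This changes neither $E$ nor $p_\nu$. Inserting (11) into (5) gives

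$$\varepsilon_F\,E/N\ge\mathcal E[X],\qquad \|X\|^2=\varepsilon_F,\qquad 0\le X_{00}(\mathbf k)\le1 .\tag{12}$$

The last condition follows from the Pauli principle, since $X_{00}=\langle\varphi_0,X_{\mathbf k}\varphi_0\rangle$.

Reflection symmetry makes $J+j$ even. For odd $J$ only odd $j$ occur; these components do not interact and have energy at least 2. For even $J$, (9) gives $\mathcal E_J\ge(J-E_b)\|X_J\|^2$. Hence

$$\mathcal E_J\ge(2-E_b)\|X_J\|^2\qquad(J\ge1).\tag{13}$$

Let $P_\nu$ project on axial level $\nu$, so that $p_\nu=\|P_\nu X\|^2/\varepsilon_F$. Define $F=1-\|X_{00}\|^2/\varepsilon_F$. This is the probability that at least one atom of the pair $X$ is excited. Because $X$ is Hermitian, both atoms have the same populations, and

$$f\le F\le2f .\tag{14}$$

### 3.2 Lower bound with the Pauli principle

For $s>-1$, define

$$B(s)=E_b\prod_{i\ge1}\Big(\frac{i+x}{i+s}\Big)^{c_i}.\tag{15}$$

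Choose $s\ge x-1$, $t\ge0$ and $D>0$ such that

$$D\ln\frac D{B(s)}\ge2t .\tag{16}$$

Then every state obeys

$$\boxed{\;\frac EN\ge\varepsilon_F-D-\frac{(\varepsilon_F-t)^2}{\varepsilon_F}-(2s+2t-D)\,F\;}\tag{17}$$

The coefficient of $F$ can be made zero, positive or negative. These choices will give, respectively, a bound on the pressure, an upper bound on $f$, and a lower bound on $f$.

By continuity in $D$, it is enough to prove (17) when (16) is strict. By (12), it suffices to show that

$$\mathcal E[X]+(D-2t)\|X_{00}\|^2+2s\big(\|X\|^2-\|X_{00}\|^2\big)\ge-t^2 .\tag{18}$$

The blocks $J\ge1$ contribute a non-negative amount, by (13) and $s\ge x-1$.

In the block $J=0$, the coefficient of $X_{00}^2$ is $D+2(\epsilon-t)$. Since $X_{00}^2\le1$, it may be replaced by $K_0=D+2(\epsilon-t)_+$ at a cost of at most

$$\int2(t-\epsilon)_+\,d\epsilon=t^2 .$$

The other diagonal coefficients are $K_{2i}=2(\epsilon+i+s)>0$.

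It remains to check that $K\ge\lambda|v\rangle\langle v|$. Subtracting the expression (9) for $\lambda^{-1}$ gives absolutely convergent integrals and sums, so the regulator can be removed:

$$\langle v,K^{-1}v\rangle-\lambda^{-1}\to\frac tD+\frac12\ln\frac{E_b}D+\frac12\sum_{i\ge1}c_i\ln\frac{i+x}{i+s}=\frac tD-\frac12\ln\frac D{B(s)} .$$

This is negative by (16), which proves (18) and (17).

Taking $t=0$, $s=x$ and $D=E_b$ gives $\delta\ge0$. Thus the confined gas forms no self-bound liquid at any coupling.

### 3.3 Upper bound

In strictly two dimensions, mean-field theory gives $\delta=\varepsilon_F$ [13]. Its solution can be written as the dimer wavefunction stretched along the energy axis. We apply the same stretching with all axial levels present.

Normalize the dimer to $\|\Phi\|^2=\varepsilon_F$. Write $\Phi(y)$ for its real symmetric axial kernel at planar energy $y$. Choose an integrable function $w(y)\ge\|\Phi(y)\|_{\rm op}^2$, and set

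$$W(y)=\int_0^yw,\qquad\epsilon=y+W(y),\qquad A(\epsilon)=\frac{\Phi(y)}{1+w(y)},\qquad\Gamma(\epsilon)=\frac{\Phi(y)^2}{1+w(y)} .$$

The operators $A$ and $\Gamma$ commute and satisfy $A^2\le\Gamma(1-\Gamma)$. They are therefore the pair amplitude and the one-body density matrix of a quasi-free state [14]. Wick's theorem gives

$$\langle n_\uparrow(u_{\mathbf r})n_\downarrow(u_{\mathbf r})\rangle\ge\langle u_{\mathbf r},Au_{\mathbf r}\rangle^2 .$$

Since $d\epsilon=(1+w)\,dy$, the density and the axial energy are those of $\Phi$.

The interaction is affected only through the regulator:

$$\langle v,A\rangle\ge e^{-2\eta W(\infty)}\langle v,\Phi\rangle .$$

The energy lost is at most $4\eta W(\infty)\beta^2/\lambda$. This vanishes as $\eta\to0$, because (9) gives $\lambda^{-1}=O(\eta^{-1/2})$.

Only the shift of the planar kinetic energy remains. The ground state therefore satisfies

$$\varepsilon_F\,\delta\le2\int_0^\infty W(y)\operatorname{tr}\Phi(y)^2\,dy .\tag{19}$$

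The choice $w=\operatorname{tr}\Phi^2$ gives $\delta\le\varepsilon_F$.

A smaller $w$ is available on the Bose side. As an axial operator, $v$ at $\eta=0$ is multiplication by $\sqrt2e^{-z^2}$. Hence

$$\Phi(y)=\beta\int_0^\infty d\tau\,e^{-\tau(2y+E_b)-2\eta y}\;e^{-(\tau+\eta)h_z}\sqrt2e^{-z^2}e^{-(\tau+\eta)h_z},$$

and we may take $w=\beta^2/[2(x+y)^2]$. Moreover,

$$\int_y^\infty\operatorname{tr}\Phi^2=\frac{\beta^2}4S(x+y)\le\varepsilon_F\sqrt{\frac x{x+y}} .$$

Integrating (19) by parts then gives

$$\delta\le\frac{2\beta^2}{3x}=\frac{8\varepsilon_F}{3xS(x)}\le\frac{8\varepsilon_F}{3\sqrt{\pi x}} .$$

This completes the proof of (4).

For $\varepsilon_F>1$, we also use the ideal gas occupying the two lowest levels as a trial state. Its interaction energy is non-positive, and its remaining energy per pair is $\varepsilon_F-(\varepsilon_F-1)^2/2\varepsilon_F$. Together with $\delta\le\varepsilon_F$, this yields

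$$E/N\le\varepsilon_F-G .\tag{20}$$

## 4. Equation of state in the crossover

The zero-temperature pressure is $P(\mu)=\max_n(2\mu n-E/L^2)$. For $0\le\tilde\mu\le\hbar\omega_z$,

$$\frac{\tilde\mu^2}{\xi}\le\frac{2\pi\hbar^2}{m}P(\mu)\le\Big(\mu+\frac D2\Big)^2,\tag{21}$$

where $D\ge B(-\mu)$ is the root of

$$D\ln\frac{D}{e\,B(-\mu)}=2\mu .$$

The root exists because $2\mu\ge-E_b\ge-B(-\mu)$.

The left inequality follows from (4) by maximizing over $n$. The right one is (17) with $s=-\mu$ and $t=\mu+D/2\ge0$, for which the coefficient of $F$ vanishes.

Two ways of assigning a 2D scattering length to the confined gas are compared in [2]. Each appears in one side of (21). The lower bound depends on the true binding energy $E_b$. The upper bound depends on $B(-\mu)$. By (9), the inverse two-body $T$-matrix at collision energy $2\mu$ is proportional to $\ln[(-2\mu-i0)/B(-\mu)]$. Thus $B(-\mu)$ is the binding energy associated with the energy-dependent 2D scattering length of [3,15], evaluated at that collision energy.

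These bounds establish the crossover of the pressure at fixed $\varepsilon_F<\hbar\omega_z$. Let $P_{\rm ideal}=n\varepsilon_F$.

As $E_b\to0$, both sides of (21) tend to $\mu^2$ for $0<\mu<1$. Since $P(\mu)$ is convex, its derivative also converges. Hence $P/P_{\rm ideal}\to1$.

On the Bose side, use the convexity of $\tilde e(n)=n\delta\ge0$:

$$P=n\tilde e'(n)-\tilde e(n)\le\tilde e(2n)\le4\xi\,P_{\rm ideal}.$$

Thus $P/P_{\rm ideal}=O(a_{3D}/l_z)$ as $a_{3D}\to0^+$. This is the scaling observed in [15].

## 5. Criteria of two-dimensionality

### 5.1 Upper bounds on the excited fraction

We first show that every state satisfies $f\le\delta+2E_b$. This is trivial for $E_b\ge1/2$. Otherwise, take $t=0$, $s=-1/2$ and $D=B(-1/2)$ in (17):

$$(1+D)F\le\delta+D-E_b .$$

Using $\ln(1+x/i)\le x/i$ and $-\ln(1-1/2i)\le(\ln2)/i$ in (15), we find

$$D\le E_b\,2^{E_b}e^{2(\ln2)^2}\le3E_b\,2^{E_b}.$$

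Since $2^{E_b}(1-2E_b)\le1$, it follows that $D-E_b\le2E_b(1+D)$. Hence $f\le F\le\delta+2E_b$. With (4), this is the upper bound in (1).

At weak coupling the Pauli principle gives a stronger result. Take $s=x-1$. The factor $i=1$ in (15) equals $\sqrt{(E_b+2)/E_b}$. The logarithm of the remaining factors is at most $\sum_{i\ge2}c_i/(i-1)\le2\ln2$. Thus

$$B(x-1)\le B_*=4\sqrt{E_b(E_b+2)} .$$

For $0<t<1$, let $D_*$ solve $D_*\ln(D_*/B_*)=2t$. Since $D_*\ge E_b$, the coefficient of $F$ in (17) is at least $2(1-t)$. Combining (17) with $E/N\le\varepsilon_F$ gives

$$f\le\frac{D_*+(\varepsilon_F-t)^2/\varepsilon_F}{2(1-t)} .\tag{22}$$

Suppose now that $E_b\to0$ and, along a subsequence, $\varepsilon_F\to\varepsilon_*\le1$. If $\varepsilon_*=0$, then $f\to0$ by (1). Otherwise $D_*\to0$ at each fixed $t$, and

$$\limsup f\le\frac{(\varepsilon_*-t)^2}{2\varepsilon_*(1-t)} .$$

The right side tends to zero as $t\uparrow\varepsilon_*$, including when $\varepsilon_*=1$. This proves sufficiency in (2).

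### 5.2 Lower bound on the excited fraction

Take $t=\varepsilon_F$ and $D=G/2$, and choose $s>x$ by

$$\sqrt{s+1}=\sqrt{x+1}+\frac{1+4\varepsilon_F/G}{\sqrt\pi}.$$

Because $c_i\ge c_{i-1}/2$,

$$\ln\frac{E_b}{B(s)}=\int_x^s\sum_{i\ge1}\frac{c_i\,dy}{i+y}\ge\frac12\int_x^sS(y+1)\,dy\ge\sqrt\pi\big(\sqrt{s+1}-\sqrt{x+1}\big).$$

The last expression equals $1+4\varepsilon_F/G$. Since $D\ge E_b/2$, condition (16) holds.

Comparing (17) with (20) gives $(2s+2\varepsilon_F-D)F\ge G/2$. By (14),

$$f\ge\frac{G}{8(s+\varepsilon_F)} .$$

Our choice of $s$ satisfies $s\le E_b+1+(1+4\varepsilon_F/G)^2$. This proves the lower bound in (1).

The definition of $G$ implies $E_b\le G$ and $\varepsilon_F\le2+2G$. Therefore

$$f\ge\frac{G/8}{3+3G+(9+8/G)^2}.$$

The right side increases with $G$, so $f\to0$ forces $G\to0$. This proves necessity in (2).

For an example in the middle of the crossover, take $E_b=2\varepsilon_F$. Then (1) reads

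$$\frac{\varepsilon_F}{40\hbar\omega_z+12\varepsilon_F}\le f\le\frac{5\varepsilon_F}{\hbar\omega_z}.$$

A strongly interacting gas thus becomes 2D as $\varepsilon_F/\hbar\omega_z\to0$, and its excited fraction is of exactly that order. The condition $E_b\ll\varepsilon_F$ is not necessary in the ground state. On the other hand, $f>0$ at every non-zero attraction, so no threshold density separates exactly 2D motion from 3D motion.

### 5.3 Kinematics of pairs

Normalize $X$ and $\Phi$ to unity. Apply (8) with $K=K_d$ to the block $J=0$, and apply (13) to the other blocks. This gives a decomposition

$$X=\alpha\Phi+R_0+R_1,\qquad E_b\|R_0\|^2+2\|R_1\|^2\le\delta .\tag{23}$$

Here $R_0$ has only the component $(J,j)=(0,0)$, and $R_1$ has only the other components.

All components of $X$ with $J\ge1$ belong to $R_1$. The gas therefore has the one-body density matrix of a single pair whose centre of mass is axially excited with probability at most $\delta/2\hbar\omega_z$.

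For $\nu\ge1$ we have $P_\nu R_0=0$, and so

$$\Big|\sqrt{p_\nu}-|\alpha|\sqrt{p^d_\nu}\Big|\le\|P_\nu R_1\| .$$

Normalization gives $\big||\alpha|-1\big|\le\|R_0+R_1\|$. By (10), $f_d\le\min(1,E_b)$. The left side of (3) is therefore at most

$$\Big(\|R_1\|+\sqrt{f_d}\,\|R_0+R_1\|\Big)^2\le2\big(2\|R_1\|^2+E_b\|R_0\|^2\big)\le2\delta .$$

This proves (3).

On the Bose side, (3) and (4) show that the populations approach those of independent dimers when $\varepsilon_Fa_{3D}/l_z\ll\hbar\omega_z$. This allows $\varepsilon_F\gg\hbar\omega_z$.

The bounds (3) and $f\le(\delta+2E_b)/\hbar\omega_z$ hold for every state, including thermal ones. They also hold in a radial trap without the local density approximation, because a non-negative planar potential only increases $\delta$.

For a grand-canonical ground state in such a trap, comparison with the vacuum gives $E-2\mu N\le0$. Hence $\delta\le2\tilde\mu$, and $\tilde\mu\ll\hbar\omega_z$ is a sufficient criterion throughout the crossover.

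## 6. Spin-imbalanced Fermi gases

For unequal populations, a useful bound can be stated in terms of Tan's contact [16], which in our units is

$$C=g^2\int d^3r\,\langle n_\uparrow(u_{\mathbf r})n_\downarrow(u_{\mathbf r})\rangle .$$

Let $\Psi$ be a ground state of $H'=H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$ for the uniform gas. Suppose that $\mu_+=\max(\mu_\uparrow,\mu_\downarrow,0)<\hbar\omega_z$. Then, at any coupling and polarization, the number of axially excited atoms of either spin obeys

$$N_\sigma^{\rm exc}\le\frac{C\,l_z}{(1-\mu_+/\hbar\omega_z)^2}.\tag{24}$$

The starting point is the ground-state inequality $\langle c^\dagger[H',c]\rangle\ge0$. Lapa [17] used such inequalities to bound occupation numbers by the bare interaction strength. Here the bound must instead survive the zero-range limit.

Let $P_>$ project on $h\ge1$, and put $P_<=1-P_>$. Define $M_\sigma=\operatorname{Tr}(P_>\gamma_\sigma)\ge N_\sigma^{\rm exc}$. Label the spins so that $M_\uparrow\ge M_\downarrow$.

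For an eigenfunction $\phi$ of $h$ with eigenvalue $e_\phi$, the ground-state inequality reads

$$(e_\phi-\mu_\uparrow)\langle n_\uparrow(\phi)\rangle\le g\int d^3r\,\langle\phi,u_{\mathbf r}\rangle\,\langle c_\uparrow^\dagger(\phi)\,n_\downarrow(u_{\mathbf r})\,c_\uparrow(u_{\mathbf r})\rangle .$$

Divide by $e_\phi-\mu_\uparrow$ and sum over $e_\phi\ge1$. With $q_{\mathbf r}=P_>(h-\mu_\uparrow)^{-1}u_{\mathbf r}$, the Cauchy–Schwarz inequality gives

$$M_\uparrow\le\sqrt C\,\Big(\int d^3r\,\|c_\downarrow(u_{\mathbf r})c_\uparrow(q_{\mathbf r})\Psi\|^2\Big)^{1/2}.$$

Split $u_{\mathbf r}=P_>u_{\mathbf r}+P_<u_{\mathbf r}$. In the first term, bound $c_\uparrow(q_{\mathbf r})$ by its norm. In the second, bound $c_\downarrow(P_<u_{\mathbf r})$ by its norm. The remaining integrals satisfy

$$\int d^3r\,\|c_\downarrow(P_>u_{\mathbf r})\Psi\|^2\le M_\downarrow,\qquad\int d^3r\,\|c_\uparrow(q_{\mathbf r})\Psi\|^2\le\frac{M_\uparrow}{(1-\mu_+)^2}.$$

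Consequently,

$$\sqrt{M_\uparrow}\le\sqrt C\,\Big(\sup_{\mathbf r}\|q_{\mathbf r}\|+\frac{\sup_{\mathbf r}\|P_<u_{\mathbf r}\|}{1-\mu_+}\Big).\tag{25}$$

The two norms are bounded uniformly in $\eta$:

$$\|P_<u_{\mathbf r}\|^2\le\frac1{2\pi\sqrt\pi},\qquad 
\|q_{\mathbf r}\|^2\le\frac1{2\pi(1-\mu_+)}\sum_{\nu\ge0}\frac{2\varphi_\nu(z)^2}{\nu+1}\le\frac{\sqrt\pi}{2\pi(1-\mu_+)} .$$

The last step follows by integrating Mehler's bound $\sum_\nu\tau^\nu\varphi_\nu(z)^2\le[\pi(1-\tau^2)]^{-1/2}$ over $0<\tau<1$.

Substitution into (25) gives

$$M_\uparrow\le\frac{(\pi^{1/4}+\pi^{-1/4})^2}{2\pi}\,\frac C{(1-\mu_+)^2}.$$

The prefactor is $0.690\ldots$, which is less than $l_z=1/\sqrt2$. This proves (24).

## 7. Summary and unresolved problems

Strong many-body interactions do not by themselves break 2D kinematics. For atoms, the necessary and sufficient condition is (2), in which $E_b/\varepsilon_F$ does not appear. At fixed $E_b/\varepsilon_F$, the excited fraction is of order $\varepsilon_F/\hbar\omega_z$ as the confinement is tightened. Inequality (3) extends the criterion to dimers and trapped clouds, and (24) covers polarized gases.

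The constants are not optimal. At the densities of [1], where $\varepsilon_F$ is comparable to $\hbar\omega_z$, the bounds are too wide to decide what caused the observed change in the expansion. They also concern the confined gas rather than its dynamics after release. Sharp constants in this range, and a necessary criterion for pairs deep in the Bose regime, remain open.
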